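\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\DK}{D_{\mathcal K}}
\newcommand{\CK}{\mathcal D_{\mathcal K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{TA}{Theorem \ref{fin}}
\newtheorem*{TB}{Theorem \ref{inf}}
\newtheorem*{TC}{Theorem \ref{C}}
\newtheorem*{TD}{Theorem \ref{wid}}
\newtheorem*{TE}{Theorem \ref{hom}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Short proofs of Cantor manifold theorems]
{Short proofs of the generalized Cantor manifold theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karassev, Krupski, Todorov and Valov found Mazurkiewicz manifolds inside
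compact spaces for four notions of dimension, and deduced that homogeneous
metrizable continua are strong Cantor manifolds. We give short, self-contained
proofs of these results. For homogeneous continua, one limit argument replaces
the transfinite construction of a continuous decomposition. Property $C$ and
weak infinite-dimensionality are treated together, with open covers in place of
selection theorems. In finite dimensions, the Mazurkiewicz and $V^n$ properties
come from a single gluing step.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Spaces are normal and Hausdorff, maps are continuous, and $\I=[0,1]$. Compact
spaces and continua need not be metrizable.

By a theorem going back to Hurewicz, Menger and Tumarkin, an $n$-dimensional
compact space contains an $n$-dimensional closed set which no closed subset of
dimension $\le n-2$ separates, that is, a Cantor manifold in the sense of
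Urysohn (see \cite{E2}). More demanding notions are Alexandroff's
$V^n$-continua \cite{A}, Had\v{z}iivanov's strong Cantor manifolds, and the
Mazurkiewicz manifolds of Had\v{z}iivanov and Todorov \cite{HT}. Karassev,
Krupski, Todorov and Valov \cite{KKTV} carried all three over to the following
setting.

Write $L\in AE(X)$ if every map into $L$ from a closed subset of $X$ extends
over $X$. Fix a \emph{stratum} $\mathcal K=\{K_0,K_1,\dots\}$ of non-empty
$CW$-complexes. The only property of a stratum that we need is that, for
compact $X$,
\begin{equation}\label{stratum}
K_n\in AE(X)\ \Longrightarrow\ K_{n+1}\in AE(X)\ \text{ and }\
K_{n+1}\in AE(X\times\I).
\end{equation}
As in \cite{KKTV}, the complexes are replaced by their homotopy equivalent
metric versions, so they are metrizable $ANR$'s. For $X\ne\varnothing$, the
dimension $\DK(X)$ is the least $n$ with $K_n\in AE(X)$, or $\infty$ if there is
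none; $\DK(\varnothing)=-1$. Covering and cohomological dimension are special
cases.

The letter $\mathcal C$ stands for a non-empty class of spaces which contains
all topological copies of closed subsets of its members. This covers the
admissible classes of \cite{KKTV}. The examples of interest are:
\begin{enumerate}
\item $\CK^k$, the spaces with $\DK\le k$;
\item $\CK^{<\infty}$, the countable unions of closed subsets of finite
dimension $\DK$;
\item $\mathbf C$, the paracompact $C$-spaces;
\item $\mathcal{WID}$, the weakly infinite-dimensional spaces.
\end{enumerate}
Here $X$ is a \emph{$C$-space} if, whenever $\omega_1,\omega_2,\dots$ are open
covers of $X$, there are disjoint open families $\gamma_n$ refining $\omega_n$
which together cover $X$. It is \emph{weakly infinite-dimensional} if, whenever
$(A_n,B_n)$, $n\ge1$, are pairs of disjoint closed sets, there are partitions
$P_n$ between $A_n$ and $B_n$ with $\bigcap_nP_n=\varnothing$. Otherwise it is
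\emph{strongly infinite-dimensional}.

A \emph{massive pair} is a pair of disjoint closed sets with non-empty
interiors. A continuum \emph{joins} two sets if it meets both. For an open
cover $\omega$, a map $\varphi\colon P\to Y$ is an \emph{$\omega$-map} if $Y$
has an open cover whose preimage refines $\omega$.

\begin{dfn}
A space $X$ is a \emph{Mazurkiewicz manifold} with respect to $\mathcal C$ if,
for each $F_\sigma$-set $F\subset X$ with $F\in\mathcal C$, every massive pair
in $X$ is joined by a continuum in $X\setminus F$.
\end{dfn}

\begin{dfn}
A space $X$ is a \emph{strong Cantor manifold} with respect to $\mathcal C$ if
every closed cover $\{F_i\}_{i\ge0}$ of $X$ with
$\bigcup_{i\ne j}(F_i\cap F_j)\in\mathcal C$ has a member equal to $X$.
\end{dfn}

\begin{dfn}
A continuum $X$ is a \emph{$V^n$-continuum} with respect to $\CK^{n-2}$ if for
every massive pair $X_0,X_1$ there is an open cover $\omega$ of $X$ such that no
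partition between $X_0$ and $X_1$ has an $\omega$-map into a space from
$\CK^{n-2}$.
\end{dfn}

We prove the five principal results of \cite{KKTV}, which are Theorems 2.6,
3.1, 3.4, 3.6 and 4.7 in its 2008 arXiv version.

\begin{TA}
If $X$ is compact and $\DK(X)=n\ge1$, then some closed $M\subset X$ with
$\DK(M)=n$ is a $V^n$-continuum, a Mazurkiewicz manifold and a strong Cantor
manifold with respect to $\CK^{n-2}$.
\end{TA}

\begin{TB}
Let $X$ be compact with $\DK(X)=\infty$. If the finite values of $\DK$ on closed
subsets of $X$ are bounded, then some closed $M\subset X$ with $\DK(M)=\infty$
is a Mazurkiewicz manifold with respect to $\CK^{<\infty}$.
\end{TB}

\begin{TC}
If $X$ is compact and $X\notin\mathbf C$, then some closed $M\subset X$ with
$M\notin\mathbf C$ is a Mazurkiewicz manifold with respect to $\mathbf C$.
\end{TC}

\begin{TD}
If $X$ is compact and $X\notin\mathcal{WID}$, then some closed $M\subset X$ with
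$M\notin\mathcal{WID}$ is a Mazurkiewicz manifold with respect to
$\mathcal{WID}$.
\end{TD}

These lead to the result on homogeneity.

\begin{TE}
A homogeneous metrizable continuum $X\notin\mathcal C$ is a strong Cantor
manifold with respect to $\mathcal C$ in each of the following cases:
\begin{enumerate}
\item $\mathcal C=\mathcal{WID}$, or $\mathcal C=\mathbf C$, or
$\mathcal C=\CK^{n-2}$ with $n=\DK(X)$;
\item $\mathcal C=\CK^{<\infty}$ and the finite values of $\DK$ on closed
subsets of $X$ are bounded.
\end{enumerate}
\end{TE}

Theorems \ref{inf} and \ref{wid} descend from results of Tumarkin and
Sklyarenko on separation by closed sets (see \cite{KKTV} for the history).
Theorem \ref{hom} descends from Krupski's theorem \cite{Kr} that homogeneous
continua are Cantor manifolds. For locally connected spaces, Krupski and Valov
\cite{KV} reached a stronger conclusion, relying on the existence theorems of
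\cite{KKTV}. We know of no proofs of the five statements in this generality
other than the original ones, so we compare with those.

In \cite{KKTV}, Theorem \ref{hom} is obtained by first showing that $X$ is a
Cantor manifold and normalizing the cover $\{F_i\}$. A strong Cantor manifold in
$X$ is then enlarged by transfinite induction until its translates form a
continuous decomposition. We need none of these steps. With
$F=\bigcup_{i\ne j}(F_i\cap F_j)$, we show directly that the sets
$\cl(F_i\setminus F)$ are pairwise disjoint and cover $X$. The idea of moving a
Cantor manifold by means of the Effros theorem is taken from \cite{Kr}, and the
final appeal to Sierpi\'nski's theorem is as in \cite{KKTV}.

The original proofs of Theorems \ref{C} and \ref{wid} use selection theorems of
Uspenskij, Gutev--Valov and Michael. The second also uses universal maps into
the Hilbert cube and the existence of hereditarily strongly
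infinite-dimensional compacta, and it assumes that $X$ is metrizable. We work
from the definitions and do not need metrizability. Two familiar devices enter:
giving each summand of a countable union its own infinite set of indices, as in
the sum theorems for these classes (see \cite{E2}), and describing weak
infinite-dimensionality by two-element covers (see \cite{F}).

Section 2 stays closest to \cite{KKTV}. The minimal set, the map on a subset of
the cylinder, its inductive extension and its approximation through an
$\omega$-map all occur there, and Proposition \ref{dense} slightly sharpens
their Proposition 2.1. The saving comes from gluing along the graph of a Urysohn
function, which \cite{KKTV} does only for $C$-spaces. Done once, it serves for
both the Mazurkiewicz and the $V^n$ property, and no lemma on shrinking massive
pairs is needed. No result of \cite{KKTV} is assumed below.

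\section{Mazurkiewicz manifolds and $V^n$-continua of finite dimension $\DK$}

For a massive pair $X_0,X_1$ in a compact space $M$ we always put
\[
Y_0=M\setminus\inte X_1,\qquad Y_1=M\setminus\inte X_0 .
\]
These are proper closed subsets of $M$. We use four standard facts.

\begin{itemize}
\item[(S1)] A continuum covered by countably many pairwise disjoint closed sets
lies in one of them (Sierpi\'nski; see \cite[6.1.27]{E1}).
\item[(S2)] If $V\subset M$ is open and no continuum in $M\setminus V$ joins
$X_0$ and $X_1$, then $M\setminus V$ is the union of disjoint closed sets
$M_0\subset Y_0$ and $M_1\subset Y_1$. This holds because components and
quasi-components of a compact space coincide; see \cite[\S47.II]{Ku}.
\item[(S3)] Let $L$ be a metrizable $ANR$ and $B$ a closed subset of a compact
space $X$. Every map $B\to L$ extends over a neighborhood of $B$. If it extends
over $X$, so does every map homotopic to it (Borsuk). Also, $L$ is a retract of
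an open subset of a normed space. See \cite{Hu}.
\item[(S4)] Let $\mathcal U$ be a family of open subsets of a compact space $X$,
with $X\notin\mathcal U$. Among the closed sets lying in no member of
$\mathcal U$ there is a minimal one. Indeed, an open set containing the
intersection of a chain of compact sets contains one of them, so Zorn's lemma
applies.
\end{itemize}

A space is \emph{non-degenerate} if it has more than one point.

\begin{pro}\label{dense}
Let $M$ be a non-degenerate compact Mazurkiewicz manifold with respect to
$\mathcal C$. Then $M$ is connected. If $\{F_i\}_{i\ge0}$ is a closed cover of
$M$ and $F=\bigcup_{i\ne j}(F_i\cap F_j)\in\mathcal C$, then $F_i\setminus F$ is
dense in $M$ for some $i$. In particular, $M$ is a strong Cantor manifold with
respect to $\mathcal C$.
\end{pro}

\begin{proof}
Since $\varnothing\in\mathcal C$, every massive pair is joined by a continuum.
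So $M$ is connected, and it has no isolated points. By the Baire theorem, some
$F_i$ has non-empty interior. Given a non-empty open set $U$, choose a massive
pair $X_0\subset F_i$, $X_1\subset U$, and join it by a continuum
$Q\subset M\setminus F$. The sets $Q\cap F_j$ are pairwise disjoint and
$Q\cap F_i\ne\varnothing$, so $Q\subset F_i\setminus F$ by (S1). Hence
$F_i\setminus F$ meets $U$.
\end{proof}

\begin{pro}\label{ext}
Let $L\ne\varnothing$ be a metrizable $ANR$, and call a compact space $Y$
\emph{thin} if $L\in AE(Y\times\I)$. Every compact space $X$ with
$L\notin AE(X)$ has a non-degenerate closed subset $M$ such that
$L\notin AE(M)$ and, for each massive pair $X_0,X_1$ in $M$:
\begin{itemize}
\item[(a)] if $F\subset M$ is a countable union of thin compact sets, then a
continuum in $M\setminus F$ joins $X_0$ and $X_1$;
\item[(b)] there is an open cover $\omega$ of $M$ such that no partition in $M$
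between $X_0$ and $X_1$ has an $\omega$-map onto a thin space.
\end{itemize}
\end{pro}

\begin{proof}
Take a closed set $A\subset X$ and a map $f\colon A\to L$ with no extension over
$X$. Let $M$ be given by (S4) for the family of open sets $U\supset A$ over
which $f$ extends. By (S3), a closed set $B$ lies in such a $U$ exactly when
$f|A\cap B$ extends over $B$. Replace $A$ by $A\cap M$. Then $f$ does not extend
over $M$, so $L\notin AE(M)$ and $M$ is non-degenerate.

Fix a massive pair $X_0,X_1$ in $M$. By minimality, there are maps
$f_k\colon Y_k\to L$, $k=0,1$, equal to $f$ on $A\cap Y_k$. On the closed set
\[
Z=(Y_0\times\{0\})\cup(Y_1\times\{1\})\cup(A\times\I)\subset M\times\I
\]
define $g\colon Z\to L$ by $g(x,k)=f_k(x)$ for $x\in Y_k$ and $g(x,t)=f(x)$ for
$x\in A$.

\begin{claim}
If $S\subset M$ and $g$ extends over an open set $W\supset Z\cup(S\times\I)$,
then a continuum in $M\setminus S$ joins $X_0$ and $X_1$.
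\end{claim}

Let $G\colon W\to L$ be the extension. The set
$V=\{x\in M:\{x\}\times\I\subset W\}$ is open and contains $S$. If the claim
fails, write $M\setminus V=M_0\cup M_1$ as in (S2), and take
$\theta\colon M\to\I$ equal to $k$ on $M_k$. The graph of $\theta$ lies in
$(V\times\I)\cup Z\subset W$. So $x\mapsto G(x,\theta(x))$ extends $f$ over $M$,
a contradiction.

\smallskip
(a) Let $F=\bigcup_{i\ge0}F_i$ with each $F_i$ thin, and put $Z_0=Z$. Suppose
$g$ has been extended over a closed set $Z_i$. Extend it over
$Z_i\cup(F_i\times\I)$ by thinness, and then over a closed neighborhood
$Z_{i+1}$ of that set by (S3). This defines a continuous extension on the open
set $\bigcup_i\inte Z_i\supset Z\cup(F\times\I)$, and the Claim applies.

\smallskip
(b) Let $r\colon N\to L$ be a retraction of an open subset $N$ of a normed
space. Choose $\varepsilon>0$ so that $N$ contains the
$\varepsilon$-neighborhood of the compact set $g(Z)$. Choose $\omega$ so that
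$f_k(U\cap Y_k)$ has diameter $<\varepsilon$ for all $U\in\omega$ and $k=0,1$.

Suppose $P$ is a partition between $X_0$ and $X_1$, and $\varphi$ is an
$\omega$-map of $P$ onto a thin space $Y$. Since $P\subset Y_0\cap Y_1$, the map
\[
h(x,t)=(1-t)f_0(x)+tf_1(x)
\]
is defined on $P\times\I$. It agrees with $g$ on $B=Z\cap(P\times\I)$. Take a
finite partition of unity $\{\lambda_j\}$ on $Y$ such that each set
$\{x\in P:\lambda_j(\varphi(x))>0\}$ is non-empty and lies in a member of
$\omega$, and pick a point $x_j$ in that set. Put
\[
u(y,t)=\sum_j\lambda_j(y)\,h(x_j,t),\qquad \Phi(x,t)=(\varphi(x),t).
\]
By the choice of $\omega$, we have $\|u\Phi-h\|<\varepsilon$ on $P\times\I$. So
the straight-line homotopy from $g|B$ to $u\Phi|B$ stays in $N$. Composing with
$r$, we see that $g|B$ is homotopic in $L$ to $ru\Phi|B$.

As $Y$ is thin, $ru|\Phi(B)$ extends over $Y\times\I$, and hence $ru\Phi|B$
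extends over $P\times\I$. By (S3), so does $g|B$. Thus $g$ extends over
$Z\cup(P\times\I)$, and then over a neighborhood of it. The Claim gives a
continuum that joins $X_0$ and $X_1$ and misses the partition $P$, which is
impossible.
\end{proof}

\begin{thm}\label{fin}
If $X$ is compact and $\DK(X)=n\ge1$, then some closed $M\subset X$ with
$\DK(M)=n$ is a $V^n$-continuum, a Mazurkiewicz manifold and a strong Cantor
manifold with respect to $\CK^{n-2}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{ext} with $L=K_{n-1}$. Then $K_n\in AE(M)$ and
$K_{n-1}\notin AE(M)$, so $\DK(M)=n$. By \eqref{stratum}, every compact subset
of a space from $\CK^{n-2}$ is thin. So (a) gives the Mazurkiewicz property, and
Proposition \ref{dense} shows that $M$ is connected and a strong Cantor
manifold. The image of a partition is compact, so (b) gives the $V^n$ property.
\end{proof}

\section{Mazurkiewicz manifolds of infinite dimension}

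The class $\CK^{<\infty}$ needs no new idea.

\begin{thm}\label{inf}
Let $X$ be compact with $\DK(X)=\infty$. If the finite values of $\DK$ on closed
subsets of $X$ are bounded, then some closed $M\subset X$ with $\DK(M)=\infty$
is a Mazurkiewicz manifold with respect to $\CK^{<\infty}$.
\end{thm}

\begin{proof}
Let $m\ge0$ be a bound, and apply Proposition \ref{ext} with $L=K_{m+1}$. Then
$\DK(M)>m$, so $\DK(M)=\infty$. Let $F\in\CK^{<\infty}$ be an $F_\sigma$-subset
of $M$. Intersecting its compact summands with its relatively closed
finite-dimensional summands, we write $F$ as a countable union of compact sets
of finite dimension. These have dimension $\le m$, so they are thin by
\eqref{stratum}, and (a) applies.
\end{proof}

We turn to $\mathbf C$ and $\mathcal{WID}$. Fix open covers $\omega_n$,
$n\in\N$, of a compact space $X$. For $J\subset\N$, call $U\subset X$ a
\emph{$J$-set} if there are disjoint open families $\gamma_n$ refining
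$\omega_n$, $n\in J$, such that $U$ is the union of all their members. Empty
families are allowed. The following rules are immediate.
\begin{itemize}
\item An open subset of a $J$-set is a $J$-set, and so is the union of two
disjoint $J$-sets.
\item If the sets $J_i$ are pairwise disjoint and $U_i$ is a $J_i$-set, then
$\bigcup_iU_i$ is an $\N$-set.
\item A compact subset of an $\N$-set lies in a $\{1,\dots,m\}$-set for all
large $m$.
\end{itemize}

\begin{pro}\label{covers}
Suppose that $X$ is not an $\N$-set, but that every compact subset of $X$
belonging to $\mathcal C$ lies in a $J$-set for each infinite $J\subset\N$. Then
$X$ has a non-degenerate closed subset $M\notin\mathcal C$ which is a
Mazurkiewicz manifold with respect to $\mathcal C$.
\end{pro}

\begin{proof}
By (S4), there is a minimal closed set $M$ lying in no $\N$-set. Clearly $M$ is
non-degenerate and $M\notin\mathcal C$. Let $X_0,X_1$ be a massive pair in $M$,
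and let $F=\bigcup_iF_i\subset M$ belong to $\mathcal C$, with each $F_i$
compact.

By minimality and compactness, there is a \emph{finite} $J$ such that $Y_0$ and
$Y_1$ lie in $J$-sets $W_0$ and $W_1$, respectively. Choose pairwise disjoint
infinite sets $J_i\subset\N\setminus J$ and $J_i$-sets $V_i\supset F_i$, and put
$V=\bigcup_iV_i$. If no continuum in $M\setminus F$ joins $X_0$ and $X_1$, write
$M\setminus V=M_0\cup M_1$ as in (S2). Take disjoint open subsets $O_0,O_1$ of
$X$ with $M_k\subset O_k\subset W_k$. Then $O_0\cup O_1$ is a $J$-set. So
$O_0\cup O_1\cup V$ is an $\N$-set containing $M$, a contradiction.
\end{proof}

The hypothesis on compact subsets can be checked inside those subsets.

\begin{lem}\label{swell}
Let $Y\subset X$ be closed. If $Y$ is covered by disjoint families $\gamma_n$,
$n\in J$, of relatively open subsets of $Y$, with $\gamma_n$ refining
$\omega_n$, then $Y$ lies in a $J$-set.
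\end{lem}

\begin{proof}
Pass to a finite subcover and shrink it to a closed cover of $Y$. The finitely
many compact sets coming from $\gamma_n$ are pairwise disjoint, and each lies in
a member of $\omega_n$. By normality, they have open neighborhoods in $X$ with
the same two properties.
\end{proof}

\begin{thm}\label{C}
If $X$ is compact and $X\notin\mathbf C$, then some closed $M\subset X$ with
$M\notin\mathbf C$ is a Mazurkiewicz manifold with respect to $\mathbf C$.
\end{thm}

\begin{proof}
Choose the covers $\omega_n$ so that $X$ is not an $\N$-set. If $Y\subset X$ is
a compact $C$-space and $J$ is infinite, the definition of a $C$-space provides
the families required in Lemma \ref{swell}. So Proposition \ref{covers} applies.
\end{proof}

\begin{thm}\label{wid}
If $X$ is compact and $X\notin\mathcal{WID}$, then some closed $M\subset X$ with
$M\notin\mathcal{WID}$ is a Mazurkiewicz manifold with respect to
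$\mathcal{WID}$.
\end{thm}

\begin{proof}
Take pairs $(A_n,B_n)$ of disjoint closed sets such that any partitions between
them have a common point, and put $\omega_n=\{X\setminus A_n,X\setminus B_n\}$.
We check the two hypotheses of Proposition \ref{covers}.

Suppose $X$ is an $\N$-set, given by families $\gamma_n$. Pass to a finite
subcover and shrink it to a closed cover. Of the closed sets coming from
$\gamma_n$, let $S_n$ be the union of those missing $B_n$, and $T_n$ the union
of the rest, which miss $A_n$. Then $A_n\cup S_n$ and $B_n\cup T_n$ are disjoint
closed sets. Partitions between them have no common point, because the sets
$S_n$ and $T_n$ cover $X$. This contradicts the choice of the pairs.

Now let $Y\subset X$ be compact and weakly infinite-dimensional, and let $J$ be
infinite. Choose partitions $P_n$ in $Y$ between $A_n\cap Y$ and $B_n\cap Y$,
$n\in J$, with no common point. The two open sides of $P_n$ in $Y$ form a
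disjoint family refining $\omega_n$, and these families cover $Y$. By Lemma
\ref{swell}, $Y$ lies in a $J$-set.
\end{proof}

\section{Application to homogeneous continua}

A space $X$ is \emph{homogeneous} if its group of homeomorphisms $H(X)$ is
transitive. We use the Effros theorem in its sequential form.

\begin{thm}[Effros \cite{Ef}; see also \cite{An}]\label{effros}
If $X$ is a homogeneous compact metric space and $x_m\to x$ in $X$, then there
are $h_m\in H(X)$ with $h_m(x)=x_m$ which converge uniformly to the identity.
\end{thm}

The next statement holds for every class $\mathcal C$ and makes no reference to
dimension.

\begin{pro}\label{push}
If a homogeneous metrizable continuum $X$ contains a non-degenerate compact
Mazurkiewicz manifold $M$ with respect to $\mathcal C$, then $X$ is a strong
Cantor manifold with respect to $\mathcal C$.
\end{pro}

\begin{proof}
Let $\{F_i\}_{i\ge0}$ be a closed cover of $X$ with
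$F=\bigcup_{i\ne j}(F_i\cap F_j)\in\mathcal C$, and put
\[
E_i=\cl(F_i\setminus F)\subset F_i .
\]
Call the sets $h(M)$, $h\in H(X)$, \emph{copies}. By homogeneity, each point of
$X$ lies in a copy. For a copy $M'$ we have $M'\cap F\in\mathcal C$, so
Proposition \ref{dense} applies to the cover $\{M'\cap F_i\}$ and gives
\begin{equation}\label{copy}
M'\not\subset F\qquad\text{and}\qquad M'\subset E_j\ \text{ for some } j.
\end{equation}
In particular, the sets $E_i$ cover $X$. Moreover, a copy that meets
$F_i\setminus F$ lies in $F_i$, because a point of $F_i\setminus F$ belongs to
no other $F_j$.

Let $x\in E_i$, and let $M'$ be any copy containing $x$. Choose
$x_m\in F_i\setminus F$ converging to $x$, and take $h_m$ from Theorem
\ref{effros}. The copy $h_m(M')$ contains $x_m$, so it lies in $F_i$. Since
$F_i$ is closed and $h_m\to\mathrm{id}$, we get $M'\subset F_i$.

If $x$ also belonged to $E_j$ with $j\ne i$, the same argument would give
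$M'\subset F_i\cap F_j\subset F$, contrary to \eqref{copy}. So the closed sets
$E_i$ are pairwise disjoint. By (S1), $X=E_i=F_i$ for some $i$.
\end{proof}

\begin{thm}\label{hom}
A homogeneous metrizable continuum $X\notin\mathcal C$ is a strong Cantor
manifold with respect to $\mathcal C$ in each of the following cases:
\begin{enumerate}
\item $\mathcal C=\mathcal{WID}$, or $\mathcal C=\mathbf C$, or
$\mathcal C=\CK^{n-2}$ with $n=\DK(X)$;
\item $\mathcal C=\CK^{<\infty}$ and the finite values of $\DK$ on closed
subsets of $X$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
No space has dimension $\le-2$, so in (1) we may assume $n\ge1$. In (2),
$X\notin\mathcal C$ implies $\DK(X)=\infty$. Theorems \ref{wid}, \ref{C},
\ref{fin} and \ref{inf}, respectively, provide a compact Mazurkiewicz manifold
$M\subset X$ with respect to $\mathcal C$. It is non-degenerate by Propositions
\ref{ext} and \ref{covers}. Now apply Proposition \ref{push}.
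\end{proof}

The boundedness assumption in (2) is the one made in \cite{KKTV}, where it is
asked whether it can be dropped. Our argument uses it only to find $M$, and does
not settle that question.

\end{document}
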